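\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\EE{\mathbb E}
\def\tr{\mathop{\rm tr}}
\def\diag{\mathop{\rm diag}}
\def\uE{\underline{E}}
\def\oE{\overline{E}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}

\begin{document}
\title{The optimal error exponent of universal coding\\
for Gaussian channels is uncomputable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the best error exponent that one code can guarantee on a finite family of multi-antenna Gaussian channels, when neither the encoder nor the decoder knows the channel matrix and the noise covariance. First, we give an explicit formula that determines this exponent within an absolute constant factor, for every family and every rate up to half the capacity. Next, we show that no exact formula of this kind exists. There is an absolute constant larger than one such that no algorithm approximates the optimal exponent within this factor, even when all channel parameters are rational. Further, no algorithm approximates the largest rate compatible with a prescribed exponent within any constant factor. The proof converts an arbitrary good code for a certain classical Gaussian family into a quantum strategy for a nonlocal game, and then applies the theorem ${\rm MIP}^*={\rm RE}$.
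\end{abstract}

\section{Introduction}\label{s1}
A wireless link with several antennas is described by a channel matrix and a noise covariance matrix. The former depends on the propagation paths and the latter on the interference, so that usually neither is available to the designer. We then need a universal code, i.e., one encoder and one decoder that work for all channels in a given family. Below the capacity, the basic measure of its performance is the exponent of the decoding error probability.

For finite alphabets, Csisz\'ar and K\"orner \cite{CK} attained the random coding exponent by a universal code. For Gaussian families, Root and Varaiya \cite{RV} found the capacity, and Merhav \cite{Mer} and Feder and Lapidoth \cite{FL} gave universal decoders that keep the random coding exponent. Hayashi \cite{Hay} treated discrete and continuous outputs together and derived an explicit lower bound on the exponent for a finite set of input signals. His examples include the multi-antenna Gaussian channel with unknown matrix and unknown noise covariance. However, these bounds can be far from optimal. At a fixed rate, the random coding exponent grows only logarithmically in the signal-to-noise ratio, whereas the optimal exponent of a known Gaussian channel grows linearly \cite{Sha,Gal}. Hence, two questions remain. (1) How large is the optimal exponent of universal coding? (2) Does it have an explicit form, as the capacity does?

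In this paper, we answer both questions for finite Gaussian families under a power constraint. For the first, we determine the optimal exponent up to a factor that depends only on the ratio of the rate to the capacity. The factor is independent of the numbers of antennas, the number of channels, and the signal-to-noise ratio. Our main result is a negative answer to the second question. Approximating the optimal exponent within a certain absolute factor would solve the halting problem. So would approximating the largest rate with a prescribed exponent within any constant factor. Therefore, the gap between computable lower and upper bounds for this problem can never be closed.

Several earlier papers discuss computability in information theory. Boche and Deppe \cite{BD} showed that the reliability function of discrete channels is not a computable performance function. Their channels are specified by programs for real numbers, and their notion asks the algorithm to find also the end points of the relevant interval of rates. Our channels are finite lists of rational numbers, and the exponents in question are finite and positive. Recent papers show the uncomputability of the capacity of a Gaussian network with relays \cite{Net} and of the quantum capacity \cite{Qcap}. The paper \cite{BMZ} derives the uncomputability of an entanglement-assisted one-shot zero-error quantity from that of the quantum independence number. In contrast, our problem has one sender, one receiver, and no quantum resource, and its capacity is the value of a convex program.

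To prove the main result, we start from the theorem ${\rm MIP}^*={\rm RE}$ of Ji, Natarajan, Vidick, Wright, and Yuen \cite{MIP}. A perfect strategy for a nonlocal game can be viewed as a system of subspaces with prescribed orthogonality relations \cite{MRV}. We place these subspaces in the time domain $\RR^n$, one for each transmit antenna. Then, we design a family in which any correlation between two codewords that violates the relations makes the decoder confuse them. The uncertainty of the noise covariance is used here: it allows each channel to treat as noise the part of the output that identifies the message under another channel.

The main difficulty is the converse part, because a code need not have any linear structure. To resolve it, we observe that the relations are bilinear and hence pass to the convex hull of the code. We choose a suitable map from a Gaussian space into this convex hull and extract its linear part by the Ornstein--Uhlenbeck operator, a device familiar from the geometry of Banach spaces \cite{Pis}. A high coding rate forces the linear part to have large rank, and we round it to a strategy. The block length becomes the dimension of the strategy.

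The paper is organized as follows. Section \ref{s2} fixes the notation and recalls the result on nonlocal games that we use. Section \ref{s3} states our results. Section \ref{s4} proves the explicit evaluation. Section \ref{s5} constructs a channel family from a game, and a code from a strategy. Section \ref{s6} constructs a strategy from a code. Section \ref{s7} completes the proof of the main theorem. The appendices prove four auxiliary lemmas.

\section{Preliminary}\label{s2}
\subsection{Gaussian families and universal codes}
All logarithms are natural. For matrices, we write $\langle x,x'\rangle:=\tr x^Tx'$ and $\|x\|^2:=\langle x,x\rangle$. The operator norm and the trace norm are $\|\cdot\|_{\rm op}$ and $\|\cdot\|_1$. All projections are orthogonal projections.

A {\it Gaussian family} is a finite set $\{(H_\theta,V_\theta)\}_{\theta\in\Theta}$, where $H_\theta$ is a real $r\times t$ matrix and $V_\theta$ is a positive definite $r\times r$ matrix. It is {\it rational} when all entries are rational. For an input $x\in\RR^{t\times n}$, the output of the channel $\theta$ is $H_\theta x+Z$, where the $n$ columns of $Z$ are independent with the distribution ${\cal N}(0,V_\theta)$. We denote the output distribution by $W^n_{\theta,x}$ and its density by $w^n_{\theta,x}$.

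A code $\Phi_n$ consists of $|\Phi_n|$ codewords satisfying the power constraint $\|x\|^2\le n$, and a decoder. Neither depends on $\theta$. Let $e_\theta(\Phi_n)$ be its average error probability on the channel $\theta$. For $R>0$, we define
\begin{align}
e_n(R)&:=\inf_{\Phi_n:\,|\Phi_n|=\lceil e^{nR}\rceil}\ \max_{\theta\in\Theta}e_\theta(\Phi_n),\\
\uE(R)&:=\liminf_{n\to\infty}\frac{-1}{n}\log e_n(R),\qquad
\oE(R):=\limsup_{n\to\infty}\frac{-1}{n}\log e_n(R).
\end{align}
Our results cover both versions of the optimal exponent. Both are non-increasing in $R$, because keeping the messages with the smallest sum of error probabilities over $\theta$ gives $e_n(R)\le|\Theta|e_n(R')$ for $R\le R'$. The largest rate with the exponent $E$ is
\begin{align}
R^*(E):=\sup\big(\{0\}\cup\{R>0\mid \uE(R)\ge E\}\big).
\end{align}
Let ${\cal P}$ be the set of positive semidefinite $t\times t$ matrices with trace at most $1$. The capacity of the family is \cite{RV}
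\begin{align}
C:=\max_{\Sigma\in{\cal P}}\min_{\theta\in\Theta}
\frac12\log\det(I+V_\theta^{-1}H_\theta\Sigma H_\theta^T).\label{cap}
\end{align}

\subsection{Information quantities}
For $\theta,\theta'\in\Theta$, we put $\bar V:=(V_\theta+V_{\theta'})/2$ and
\begin{align}
\beta_{\theta\theta'}:=\frac12\log\frac{\det\bar V}{\sqrt{\det V_\theta\det V_{\theta'}}},\quad
S_{\theta\theta'}:=\bar V^{-\frac12}\frac{H_\theta+H_{\theta'}}2,\quad
T_{\theta\theta'}:=\bar V^{-\frac12}\frac{H_\theta-H_{\theta'}}2.
\end{align}
We have $\beta_{\theta\theta'}\ge0$. We omit the subscripts when the pair is fixed. A Gaussian integral gives the Bhattacharyya distance
\begin{align}
d_{\theta\theta'}(x,x'):=-\log\int\sqrt{w^n_{\theta,x}(y)w^n_{\theta',x'}(y)}\,dy
=n\beta+\frac18\|S(x-x')+T(x+x')\|^2.\label{bhat}
\end{align}
For $\alpha>1$, the R\'enyi relative entropy is $D_\alpha(Q\|P):=\frac1{\alpha-1}\log\int q^\alpha p^{1-\alpha}dy$. It is additive for product distributions. For $\lambda\ge1$ and $\sigma^2:=\alpha\lambda^2+1-\alpha\ge\lambda^2$, we have
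\begin{align}
D_\alpha({\cal N}(m,1)\|{\cal N}(0,\lambda^2))
=\log\lambda+\frac{\log(\lambda^2/\sigma^2)}{2(\alpha-1)}+\frac{\alpha m^2}{2\sigma^2}
\le\log\lambda+\frac{\alpha m^2}{2\lambda^2}.\label{ren}
\end{align}
The following standard bounds are proved in Appendix \ref{A1}.

\begin{lemma}\label{Lpair}
(i) Assume that $M$ codewords satisfy $d_{\theta\theta'}(x,x')\ge d_0$ for all $\theta,\theta'$ and all pairs $x,x'$ that belong to different messages. Then, there is a decoder whose error probability is at most $|\Theta|Me^{-d_0}$ for every $\theta$.

(ii) Every measurable set ${\cal D}$ satisfies
$W^n_{\theta,x}({\cal D}^c)+W^n_{\theta',x'}({\cal D})\ge\frac12e^{-2d_{\theta\theta'}(x,x')}$.

(iii) For distributions $P_1,P_2,Q$, a measurable set ${\cal D}$, and $\alpha>1$, we have
$\max\{P_1({\cal D}^c),P_2({\cal D})\}\ge2^{-\frac{\alpha}{\alpha-1}}e^{-\max_iD_\alpha(Q\|P_i)}$.
\hfill$\square$\end{lemma}

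We also use the Gaussian distortion-rate function. For a nonzero positive semidefinite matrix $\Lambda$ with eigenvalues $\mu_i$, it is
\begin{align}
\Delta(R,\Lambda):=\sum_i\min(\mu_i,\nu),\quad\hbox{where $\nu>0$ solves }
\sum_{i:\,\mu_i>\nu}\frac12\log\frac{\mu_i}{\nu}=R.\label{dr}
\end{align}
We put $\Delta(R,0):=0$. This function is continuous, and $\Delta(R,a\Lambda)=a\Delta(R,\Lambda)$ for $a\ge0$.

A ball of radius $a$ in $\RR^d$ can be covered by $(1+2a/a')^d$ balls of radius $a'$. For a fixed ratio $a/a'>1$, $(a/a')^de^{o(d)}$ balls suffice \cite{Rog}.

\subsection{Nonlocal games}
A {\it game with $k$ answers} is a finite bipartite multigraph without isolated vertices, together with a set ${\cal F}_\ell\subset\{1,\ldots,k\}^2$ of rejected answer pairs for each edge $\ell$. We denote the edge set by ${\cal E}$, and the end point of $\ell$ on the side $j\in\{1,2\}$ by $v(\ell,j)$. A {\it strategy} of dimension $m$ assigns to each vertex $v$ projections $P^v_1,\ldots,P^v_k$ on $\CC^m$ with $\sum_aP^v_a=I$. Its value is
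\begin{align}
\frac1{m|{\cal E}|}\sum_{\ell\in{\cal E}}\ \sum_{(a,a')\notin{\cal F}_\ell}
\tr P^{v(\ell,1)}_aP^{v(\ell,2)}_{a'}.\label{val}
\end{align}
This is the winning probability of two players who share a maximally entangled state and receive the end points of a uniformly random edge. Let $\omega$ be the supremum of \eqref{val} over all dimensions and strategies. Identifying $\CC^m$ with $\RR^{2m}$ does not change \eqref{val}, so we may assume that all projections are real.

\begin{proposition}[\cite{MIP,Dong,Yuen}]\label{Pgame}
For every $s>0$, there are an integer $k$ and an algorithm that converts a Turing machine ${\sf M}$ into a game with $k$ answers with the following property. If ${\sf M}$ halts on the empty input, then $\omega=1$. Otherwise, $\omega\le s$.
\hfill$\square$\end{proposition}

The paper \cite{MIP} proves this with $s=1/2$ and a number of answers that depends on ${\sf M}$. Dong et al.\ \cite{Dong} reduce the number of answers to an absolute constant, with an absolute constant $s<1$ and with the players using EPR pairs in the halting case. In both papers, the bound in the non-halting case holds for all finite-dimensional entangled strategies. By Yuen's theorem \cite{Yuen}, a number of parallel repetitions that depends only on $s$ then gives any $s>0$, and repetition preserves $\omega=1$. The distributions of the questions are rational, so they can be expressed by multiple edges.

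The numbers used below are collected in Table \ref{T1}.
\begin{table}[htb]
\caption{Main parameters}\label{T1}
\begin{center}
\begin{tabular}{|c|l|}\hline
$n$ & Block length\\\hline
$t$ & Number of transmit antennas\\\hline
$k$ & Number of answers of the game\\\hline
$K$ & Ratio of the two rates in Theorem \ref{Th2}\\\hline
$N$ & $n|{\cal E}|$\\\hline
\end{tabular}
\end{center}
\end{table}

\section{Main results}\label{s3}
\subsection{Evaluation up to a constant factor}
We define
\begin{align}
F(R):=\max_{\Sigma\in{\cal P}}\ \min_{\theta,\theta'\in\Theta}
\Big[2\beta_{\theta\theta'}+\tr T_{\theta\theta'}\Sigma T_{\theta\theta'}^T
+\Delta(R,S_{\theta\theta'}\Sigma S_{\theta\theta'}^T)\Big].\label{F}
\end{align}
The three terms measure how well the receiver can distinguish the two noise covariances, the two channel matrices, and two codewords, respectively.

\begin{theorem}\label{Th1}
Every Gaussian family and every rate $R\in(0,C)$ satisfy
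\begin{align}
\frac1{480}\Big(1-\frac RC\Big)^2F(R)\le\uE(R)\le\oE(R)\le F(R).\label{th1}
\end{align}
\hfill$\square$\end{theorem}

Theorem \ref{Th1} is proved in Section \ref{s4}. The constant $480$ is not optimized.

\begin{example}
Consider the scalar channel $Y=aX+Z$ with unit noise variance, where $a$ belongs to a finite set of nonzero numbers. Then,
$F(R)=\min_{a,a'}\frac14[(a-a')^2+(a+a')^2e^{-2R}]=e^{-2R}\min_aa^2$.
\hfill$\square$\end{example}

The value $F(R)$ is the maximum of an explicit continuous function on a compact set, and can be computed to any accuracy. For $R\le C/2$, the number $F(R)/44$ approximates the optimal exponent within the factor $44$.

\subsection{Uncomputability}
The next theorem shows that this factor cannot be brought close to $1$ by any method.

\begin{theorem}\label{Th2}
For every positive integer $K$, there are $\delta>0$ and an algorithm that converts a Turing machine ${\sf M}$ into a rational Gaussian family and rational numbers $R,E_0>0$ with $KR\le C/2$, such that the following holds.

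(1) If ${\sf M}$ halts on the empty input, then $\uE(KR)\ge E_0$.

(2) Otherwise, $\oE(R)\le(1-\delta)E_0$.
\hfill$\square$\end{theorem}

The proof of Theorem \ref{Th2} occupies Sections \ref{s5}, \ref{s6}, and \ref{s7}. The number $\delta$ depends only on $K$.

\begin{corollary}\label{Cor}
(i) There is an absolute constant $c_0>1$ such that no algorithm, given a rational Gaussian family and a rational rate $R\in(0,C/2]$, always outputs a rational number in $[\uE(R)/c_0,\,c_0\oE(R)]$.

(ii) For every $c_1\ge1$, no algorithm, given a rational Gaussian family and a rational number $E>0$, always outputs a rational number in $[R^*(E)/c_1,\,c_1R^*(E)]$.
\hfill$\square$\end{corollary}

\begin{IEEEproof}
For (i), we take $K=1$ and a rational $c_0>1$ with $c_0^2(1-\delta)<1$. The output is at least $E_0/c_0$ if and only if ${\sf M}$ halts. For (ii), we may assume that $c_1$ is an integer, and take $K>c_1^2$. We have $R^*(E_0)\ge KR$ if ${\sf M}$ halts, and $R^*(E_0)\le R$ otherwise. So the output for $E_0$ is at least $KR/c_1$ if and only if ${\sf M}$ halts. In either case, the algorithm would decide the halting problem.
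\end{IEEEproof}

In particular, the optimal exponent is not given by any finite-dimensional optimization that can be evaluated as \eqref{cap} and \eqref{F} can. Nor is it the limit of computable multi-letter expressions with a computable speed of convergence.

\section{Proof of the explicit evaluation}\label{s4}
\subsection{Converse part}
We take codes of size $\lceil e^{nR}\rceil$, along a subsequence of block lengths, whose worst average error probabilities $p_n$ have the exponent $\oE(R)$. By Markov's inequality, at least half of the messages have error probability at most $2|\Theta|p_n$ on every channel. We divide ${\cal P}$ into polynomially many cells of diameter $1/n$. Among these messages, we keep those for which $xx^T/n$ lies in the most popular cell. Then, $e^{nR-o(n)}$ messages remain. Along a further subsequence, the cells converge to a matrix $\Sigma\in{\cal P}$.

We fix $\theta,\theta'$. Let $\mu_i$ and $\nu$ be as in \eqref{dr} for $\Lambda=S\Sigma S^T$, with $\nu:=0$ if $\Lambda=0$. We take $\nu'>\nu$, and then $\iota>0$ so small that
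\begin{align}
R':=\sum_{i:\,\mu_i+\iota>\nu'}\frac12\log\frac{\mu_i+\iota}{\nu'}<R.
\end{align}
In an eigenbasis of $\Lambda$, the $i$-th row of $Sx$ lies in the ball of squared radius $n(\mu_i+\iota)$ for large $n$. We cover this ball by balls of squared radius $n\min(\mu_i+\iota,\nu')$. The product of these coverings has $e^{nR'+o(n)}$ members. Hence, two remaining messages fall into the same member, and their codewords satisfy
\begin{align}
\|S(x-x')\|^2\le4n\sum_i\min(\mu_i+\iota,\nu'),\qquad
\|T(x+x')\|^2\le4n\tr T\Sigma T^T+o(n).
\end{align}
By \eqref{bhat}, the average of $d_{\theta\theta'}(x,x')$ and $d_{\theta\theta'}(x',x)$ equals $n\beta+\frac18(\|S(x-x')\|^2+\|T(x+x')\|^2)$. We apply Lemma \ref{Lpair} (ii) to the smaller of the two, with a decoding region as ${\cal D}$. This gives
\begin{align}
4|\Theta|p_n\ge\frac12\exp\Big(-n\Big[2\beta+\tr T\Sigma T^T+\sum_i\min(\mu_i+\iota,\nu')\Big]-o(n)\Big).
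\end{align}
We let $n\to\infty$, $\iota\to0$, and $\nu'\to\nu$. Since $\Sigma$ does not depend on $\theta,\theta'$, we obtain $\oE(R)\le F(R)$.

\subsection{Direct part}
We use two lemmas, which are proved in Appendices \ref{A2} and \ref{A3}. The first is a consequence of Gallager's random coding bound.

\begin{lemma}\label{Lrc}
For $R\in(0,C)$, we have $\uE(R)\ge\frac C4(1-\frac RC)^2$.
\hfill$\square$\end{lemma}

\begin{lemma}\label{Lball}
For $R>0$ and $\Lambda\ne0$, there is $R''>R$ such that a matrix $Y$ with $m$ independent ${\cal N}(0,\Lambda)$ columns satisfies $\Pr\{\|Y\|^2\le m\Delta(R,\Lambda)/3\}\le e^{-mR''}$ for every $m$.
\hfill$\square$\end{lemma}

Let $\Sigma$ attain the maximum in \eqref{F}, and put $M:=\lceil e^{nR}\rceil$. Every codeword has the form $x=(\sqrt{2n/3}\,\Sigma^{1/2},u)$. Its first $t$ columns are a common pilot, and $u\in\RR^{t\times(n-t)}$. We draw $4M$ independent matrices $u$ with independent ${\cal N}(0,\Sigma/4)$ columns. For all $\theta,\theta'$ and all pairs $u,u'$ with different indices, we require
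\begin{align}
\|u\|^2\le\frac n3,\qquad\|Tu\|^2\le\frac n3\tr T\Sigma T^T,\qquad
\|S(u-u')\|^2\ge\frac{n-t}6\Delta(R,S\Sigma S^T).
\end{align}
By the law of large numbers, and by Lemma \ref{Lball} with $\Lambda=S\Sigma S^T/2$, the expected number of violations is $o(M)$. Thus, for large $n$, we can select $M$ matrices without any violation. The resulting codewords satisfy the power constraint. Since $\|y+y'\|^2\ge\frac12\|y\|^2-\|y'\|^2$, they also satisfy
\begin{align}
\|S(x-x')+T(x+x')\|^2
&\ge\frac{8n}3\tr T\Sigma T^T+\frac12\|S(u-u')\|^2-\|T(u+u')\|^2\nonumber\\
&\ge\frac{n-t}{12}\big(\tr T\Sigma T^T+\Delta(R,S\Sigma S^T)\big).
\end{align}
So all distances \eqref{bhat} are at least $(n-t)F(R)/96$, and Lemma \ref{Lpair} (i) gives $\uE(R)\ge F(R)/96-R$. Using $R<C$ and Lemma \ref{Lrc}, we have
\begin{align}
\frac{F(R)}{96}\le\uE(R)+C\le5\Big(1-\frac RC\Big)^{-2}\uE(R),
\end{align}
which completes the proof of Theorem \ref{Th1}.

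\section{Channel family of a game}\label{s5}
\subsection{Orthogonality relations}
We fix a game with $k$ answers. The transmit antennas are the triples $(\ell,j,a)\in{\cal E}\times\{1,2\}\times\{1,\ldots,k\}$, so that $t=2k|{\cal E}|$. For an input $x$, let $x_i\in\RR^n$ be the signal of the antenna $i$. The {\it label} of the antenna $(\ell,j,a)$ is $(v(\ell,j),a)$. Two labels {\it conflict} in the following two cases.
\begin{itemize}
\item They are $(v,a)$ and $(v,a')$ with $a\ne a'$.
\item They are $(v(\ell,1),a)$ and $(v(\ell,2),a')$, in either order, with $(a,a')\in{\cal F}_\ell$ for some $\ell$.
\end{itemize}
We define the $|{\cal E}|\times t$ matrices $G_1,G_2$ and the $t\times t$ matrix $L_0$ by
\begin{align}
(G_jx)_\ell:=\sum_{a=1}^kx_{(\ell,j,a)},\qquad
L_0:=\frac1{2k}(G_1-G_2)^T(G_1-G_2).\label{L0}
\end{align}
Then, $\|G_j\|_{\rm op}=\sqrt k$, and $L_0$ is a projection.

Let ${\cal L}$ consist of $\pm L_0$ and of all $t\times t$ matrices with entries in $\{0,\pm1\}$ that have at most one nonzero entry in each row and each column, and whose nonzero entries lie at pairs of antennas with conflicting labels. The set ${\cal L}$ is finite and closed under negation. For every $L\in{\cal L}$, the matrix $L^TL$ is a projection.

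Let ${\cal C}$ be a subset of the unit ball of $\RR^{t\times n}$. We call it {\it $\varepsilon$-orthogonal} when $|\langle x,Lx'\rangle|\le\varepsilon$ for all $L\in{\cal L}$ and all distinct $x,x'\in{\cal C}$. We call it {\it $d$-separated} when $\|G_1(x-x')\|\ge d$ for all distinct $x,x'\in{\cal C}$.

\subsection{Channels}
We define the $2t\times t$ matrices
\begin{align}
U_*:=\begin{pmatrix}I\\0\end{pmatrix},\qquad
U_L:=\begin{pmatrix}L\\I-L^TL\end{pmatrix}\quad(L\in{\cal L}).
\end{align}
They are isometries, and
\begin{align}
\|U_*x-U_Lx'\|^2=\|x\|^2+\|x'\|^2-2\langle x,Lx'\rangle.\label{iso}
\end{align}
Given positive integers $b$ and $\lambda$, our family has the index set $\Theta:=\{*\}\cup{\cal L}$ and the channels
\begin{align}
H_*&:=\lambda\begin{pmatrix}U_*\\bG_1\\0\end{pmatrix},&
V_*&:=\diag(I,I,\lambda^2I),\label{ch1}\\
H_L&:=\lambda\begin{pmatrix}U_L\\0\\bG_1\end{pmatrix},&
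V_L&:=\diag(I,\lambda^2I,I).\label{ch2}
\end{align}
This family is rational. The receive antennas form three groups of sizes $2t$, $|{\cal E}|$, and $|{\cal E}|$. One of the last two groups receives $G_1x$, the other receives only strong noise, and the decoder does not know which is which. Hence, it has to rely on the first group to distinguish $x$ sent over $*$ from $x'$ sent over $L$.

\subsection{Construction of a code from a strategy}
\begin{lemma}\label{Ldir}
If $\omega=1$ and $0<R_1<|{\cal E}|\log(b/2)$, then the family \eqref{ch1}, \eqref{ch2} satisfies $\uE(R_1)\ge\lambda^2/4-R_1$.
\hfill$\square$\end{lemma}

\begin{IEEEproof}
We fix a small $\kappa>0$. Since $\omega=1$, there is a real strategy of some dimension $m$ such that the matrix $\sum P^v_aP^{v'}_{a'}P^v_a$, summed over all ordered pairs of conflicting labels, has trace at most $\kappa^3m$. Let ${\cal Z}\subset\RR^m$ be its spectral subspace for $[0,\kappa^2]$. Then, $\dim{\cal Z}\ge(1-\kappa)m$, and
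\begin{align}
\|P^{v'}_{a'}P^v_az\|\le\kappa\|z\|\label{small}
\end{align}
for $z\in{\cal Z}$ and conflicting labels. We take the direct sum of $\lfloor n/m\rfloor$ copies of the projections and of ${\cal Z}$, embed it in $\RR^n$, and keep the same symbols.

The space ${\cal Z}^{\cal E}$ has dimension $N'\ge(1-\kappa)|{\cal E}|(n-m)$. A maximal subset of the unit ball of $\RR^{N'-1}$ with mutual distances at least $2/b$ has at least $(b/2)^{N'-1}$ points. We lift it to a hemisphere and rescale it. This gives the same number of vectors $z=(z_\ell)\in{\cal Z}^{\cal E}$ with $\|z\|^2=1/2$ and mutual distances at least $\sqrt2/b$. For small $\kappa$ and large $n$, we can select $\lceil e^{nR_1}\rceil$ of them. For each one, we define $x$ by
\begin{align}
x_{(\ell,j,a)}:=P^{v(\ell,j)}_az_\ell.
\end{align}
Then, $\|x\|=1$, $G_1x=G_2x=z$, and $L_0x=0$. For the other elements $L\in{\cal L}$, \eqref{small} and the Cauchy--Schwarz inequality give
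$|\langle x,Lx'\rangle|\le\kappa\sqrt{2k}\,\|z\|\|x'\|=\kappa\sqrt k$.

We use the codewords $\sqrt n\,x$. If $\theta=\theta'=*$ or $\theta,\theta'\in{\cal L}$, the group that receives $G_1x$ contributes at least $n\lambda^2b^2\|z-z'\|^2/8\ge n\lambda^2/4$ to \eqref{bhat}. In the other cases, the first group contributes at least $n\lambda^2(1-\kappa\sqrt k)/4$ by \eqref{iso}. We apply Lemma \ref{Lpair} (i), and let $n\to\infty$ and then $\kappa\to0$.
\end{IEEEproof}

\section{Construction of a strategy from a code}\label{s6}
Given $k$ and $K$, we choose an integer $h\ge2$ and define $b$ and $\gamma$ so that
\begin{align}
(e/2)^h\ge17e^2\sqrt k\,5^{2k},\qquad b:=4^{Kh},\qquad\gamma:=\frac1{2K}.\label{const}
\end{align}
Note that $b^\gamma=2^h$. We put $N:=n|{\cal E}|$, and regard $G_1$ and $G_2$ as maps from $\RR^{t\times n}$ to $\RR^N$. This section proves the following lemma.

\begin{lemma}\label{Lkey}
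There is a rational $\varepsilon\in(0,1/8)$, depending only on $k$ and $K$, with the following property. Consider a game with $k$ answers, and let $n$ be sufficiently large. If there is a $2\varepsilon$-orthogonal and $\frac1{2b}$-separated set ${\cal C}\subset\RR^{t\times n}$ with $|{\cal C}|\ge e^{hN}5^{-2kN}$, then $\omega\ge\frac1{10K}$.
\hfill$\square$\end{lemma}

We leave $\varepsilon$ free until the end of the section. The set ${\cal C}$ is finite because it is bounded and separated. We divide it into $J:=\lceil1/\varepsilon\rceil$ disjoint parts ${\cal C}_1,\ldots,{\cal C}_J$, each of size at least $|{\cal C}|/(2J)$. Let ${\cal K}$ be the set of averages $(u_1+\cdots+u_J)/J$ with $u_i$ in the convex hull of ${\cal C}_i$. This is a convex subset of the unit ball. By bilinearity,
\begin{align}
|\langle u,Lu'\rangle|\le2\varepsilon+\frac1J\le3\varepsilon
\qquad(u,u'\in{\cal K},\ L\in{\cal L}).\label{hull}
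\end{align}
Here, the term $1/J$ accounts for the pairs from the same part, so \eqref{hull} holds even for $u=u'$.

Let $g$ be a standard Gaussian vector in $\RR^N$. For a measurable map $f:\RR^N\to{\cal K}$, we define the linear map
\begin{align}
A_f:=\sqrt N\,\EE[f(g)g^T]:\ \RR^N\to\RR^{t\times n}.
\end{align}
These maps form a convex set. Bessel's inequality gives $\|A_f\|^2\le N$.

\subsection{Orthogonality of the linear part}
We first show that every $f$ and every $L\in{\cal L}$ satisfy
\begin{align}
\|A_f^TLA_f\|_1\le13\sqrt\varepsilon\,N.\label{trn}
\end{align}
For $\rho\in(0,1)$ and $y\in\RR^N$, we put
\begin{align}
\phi(y):=\EE f(\rho y+\sqrt{1-\rho^2}\,g)-\EE f(g).
\end{align}
Each $\phi(y)$ is a difference of two elements of ${\cal K}$. Hence, \eqref{hull} gives $|\langle\phi(y),L\phi(y')\rangle|\le12\varepsilon$ for all $y,y'$. On the other hand, the Ornstein--Uhlenbeck operator multiplies the Hermite component of degree $i$ by $\rho^i$. Therefore,
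\begin{align}
\phi(g)=\frac{\rho}{\sqrt N}A_fg+\psi(g),\qquad
\EE[\psi(g)g^T]=0,\qquad\EE\|\psi(g)\|^2\le\rho^4.
\end{align}
For an $N\times N$ orthogonal matrix $O$, the vector $Og$ is again standard Gaussian. So the cross terms vanish, and
\begin{align}
\EE\langle\phi(g),L\phi(Og)\rangle
=\frac{\rho^2}N\tr A_f^TLA_fO+\EE\langle\psi(g),L\psi(Og)\rangle.
\end{align}
The last term has absolute value at most $\rho^4$. Maximizing over $O$, we obtain $\|A_f^TLA_f\|_1\le(12\varepsilon\rho^{-2}+\rho^2)N$. The choice $\rho=\varepsilon^{1/4}$ gives \eqref{trn}.

\subsection{Rank of the linear part}
Next, we choose $f$ so that $G_1A_f$ has many singular values bounded away from zero. We use Sudakov's inequality \cite[Section 3.3]{LT}: there is an absolute constant $c_S>0$ such that $M$ points $y_1,\ldots,y_M$ with mutual distances at least $d$ satisfy $\EE\max_i\langle g,y_i\rangle\ge c_Sd\sqrt{\log M}$. We put $c:=c_S/(16b)$, which does not depend on $\varepsilon$.

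Let $\Omega$ be the compact convex set of symmetric $N\times N$ matrices $D$ with $0\preceq D\preceq I$ and $\tr(I-D)\le\gamma N/2$. We fix $D\in\Omega$, and let $Q$ be its spectral projection for $[1/2,1]$. The rank of $I-Q$ is at most $\gamma N$. Hence, the vectors $(I-Q)G_1x$ with $x\in{\cal C}$, whose norms are at most $\sqrt k$, are covered by
\begin{align}
(1+16\sqrt k\,b)^{\gamma N}\le(17\sqrt k\,2^h)^N
\end{align}
balls of radius $1/(8b)$. By \eqref{const}, each part ${\cal C}_i$ contains at least $e^{2N}/(2J)\ge e^N$ elements that are mapped into one ball, when $n$ is large. Since ${\cal C}$ is $\frac1{2b}$-separated, any two of them satisfy
\begin{align}
\|DG_1(x-x')\|\ge\frac12\|QG_1(x-x')\|\ge\frac12\Big(\frac1{2b}-\frac1{4b}\Big)=\frac1{8b}.
\end{align}
Let $f(g)$ be the average over $i$ of a maximizer of $\langle g,DG_1x\rangle$ in ${\cal C}_i$. Sudakov's inequality gives
\begin{align}
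\tr DG_1A_f=\sqrt N\,\EE\langle g,DG_1f(g)\rangle\ge2cN.
\end{align}
This $f$ depends on $D$. However, the left-hand side is bilinear in $(D,A_f)$. Hence, the minimax theorem gives one map $A=A_f$ such that
\begin{align}
\tr DG_1A\ge cN\qquad\hbox{for all }D\in\Omega.\label{mm}
\end{align}

We diagonalize the symmetric part of $G_1A$, and let $D$ be the projection that omits its $\lfloor\gamma N/2\rfloor$ largest eigenvalues. By \eqref{mm}, the largest remaining eigenvalue is at least $c$. So $\langle y,G_1Ay\rangle\ge c\|y\|^2$ holds on a subspace of dimension larger than $\gamma N/2$. Since $\|A\|^2\le N$, at most $\gamma N/4$ singular values of $A$ exceed $2/\sqrt\gamma$. Hence, there is a subspace ${\cal S}\subset\RR^N$ with $\dim{\cal S}\ge\gamma N/4$ on which $\|G_1Ay\|\ge c\|y\|$ and $\|Ay\|^2\le(4/\gamma)\|y\|^2$.

Let $B$ agree with $A$ on ${\cal S}$ and vanish on ${\cal S}^\perp$. Let $\Pi$ be the projection onto $G_1A{\cal S}$. Then,
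\begin{align}
\|B\|_{\rm op}^2\le\frac4\gamma,\qquad
(G_1B)(G_1B)^T\succeq c^2\Pi,\qquad
\tr\Pi\ge\frac{\gamma N}4.\label{B1}
\end{align}
The bound \eqref{trn} holds also for $B$. With $\eta:=52\sqrt\varepsilon/\gamma$, it implies
\begin{align}
\|B^TLB\|^2&\le\|B^TLB\|_{\rm op}\|B^TLB\|_1\le\eta N\qquad(L\in{\cal L}),\label{B2}\\
\|(G_1-G_2)B\|^2&=2k\tr B^TL_0B\le26k\sqrt\varepsilon\,N.\label{B3}
\end{align}

\subsection{Rounding to a strategy}
Let $B_i$ be the $n\times N$ block of $B$ that belongs to the antenna $i$. There are $\deg v$ antennas with the label $(v,a)$. Let $X^v_a$ be the average of $B_iB_i^T$ over them.

We fix $a,a'$. We take a uniformly random permutation $\pi$ of the antennas that preserves the labels, and independent uniform signs $s_\ell$. Let $L$ have the entry $s_\ell$ at $(\pi(\ell,1,a),\pi(\ell,2,a'))$ for each $\ell$ with $(a,a')\in{\cal F}_\ell$, and zeros elsewhere. Then, $L\in{\cal L}$. The average of $\|B^TLB\|^2$ over the signs is the sum of $\|B_i^TB_{i'}\|^2=\tr(B_iB_i^T)(B_{i'}B_{i'}^T)$ over the positions $(i,i')$ of the nonzero entries. Since $\pi$ acts independently on different labels, averaging \eqref{B2} also over $\pi$ gives
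\begin{align}
\sum_{\ell:\,(a,a')\in{\cal F}_\ell}\tr X^{v(\ell,1)}_aX^{v(\ell,2)}_{a'}\le\eta N.\label{X1}
\end{align}
For $a\ne a'$ and $j\in\{1,2\}$, the same argument with the positions $(\pi(\ell,j,a),\pi(\ell,j,a'))$ gives
\begin{align}
\sum_{\ell\in{\cal E}}\tr X^{v(\ell,j)}_aX^{v(\ell,j)}_{a'}\le\eta N.\label{X2}
\end{align}

Let $Q^v_a$ be the spectral projection of $X^v_a$ for $[\eta^{1/4},\infty)$. Since $Q^v_a\preceq\eta^{-1/4}X^v_a$, we obtain
\begin{align}
\sum_{\ell:\,(a,a')\in{\cal F}_\ell}\|Q^{v(\ell,1)}_aQ^{v(\ell,2)}_{a'}\|^2&\le\sqrt\eta\,N,\label{Q1}\\
\sum_{\ell\in{\cal E}}\|Q^{v(\ell,j)}_aQ^{v(\ell,j)}_{a'}\|^2&\le\sqrt\eta\,N\qquad(a\ne a').\label{Q2}
\end{align}
At each vertex $v$, we apply the following standard lemma, which is proved in Appendix \ref{A4}. We denote the resulting projections by $P^v_a$.

\begin{lemma}\label{Lround}
For projections $Q_1,\ldots,Q_k$ on $\RR^n$, there are mutually orthogonal projections $P_1,\ldots,P_k$ such that
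$\sum_a\|P_a-Q_a\|^2\le C_k\sum_{a\ne a'}\|Q_aQ_{a'}\|^2$, where $C_k$ depends only on $k$.
\hfill$\square$\end{lemma}

In the rest of this section, $\xi$ denotes positive numbers that depend only on $k,K,\varepsilon$ and tend to zero as $\varepsilon\to0$. We call a matrix $Y$ {\it negligible} when $\|Y\|^2\le\xi N$. We define the projections
\begin{align}
\hat Q_{j,a}:=\bigoplus_{\ell\in{\cal E}}Q^{v(\ell,j)}_a,\qquad
\hat P_{j,a}:=\bigoplus_{\ell\in{\cal E}}P^{v(\ell,j)}_a,\qquad
\hat P_j:=\sum_a\hat P_{j,a}
\end{align}
on $\RR^N$. Let $\hat B_{j,a}$ be the $N\times N$ matrix obtained by stacking the blocks $B_{(\ell,j,a)}$ over $\ell$, so that $G_jB=\sum_a\hat B_{j,a}$.

By \eqref{Q2} and Lemma \ref{Lround}, $\hat P_{j,a}-\hat Q_{j,a}$ is negligible. By the definition of $X^v_a$,
\begin{align}
\|(I-\hat Q_{j,a})\hat B_{j,a}\|^2
=\sum_{\ell\in{\cal E}}\tr(I-Q^{v(\ell,j)}_a)X^{v(\ell,j)}_a\le\eta^{1/4}N.
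\end{align}
Since $\|B\|_{\rm op}^2\le4/\gamma$, it follows that $(I-\hat P_{j,a})\hat B_{j,a}$ is negligible. Multiplying by $I-\hat P_j$ and summing over $a$, we find that $(I-\hat P_j)G_jB$ is negligible. By \eqref{B3}, $(I-\hat P_j)G_1B$ is negligible for both $j=1$ and $j=2$. By \eqref{B1}, so is $(I-\hat P_j)\Pi$, and hence so is $\hat P_1\hat P_2\Pi-\Pi$. Therefore,
\begin{align}
\sum_{\ell\in{\cal E}}\sum_{a,a'}\tr P^{v(\ell,1)}_aP^{v(\ell,2)}_{a'}
=\|\hat P_1\hat P_2\|^2\ge\|\hat P_1\hat P_2\Pi\|^2\ge\Big(\frac\gamma4-\xi\Big)N.\label{all}
\end{align}
Any four projections satisfy $\|PP'\|\le\|QQ'\|+\|P-Q\|+\|P'-Q'\|$. Hence, \eqref{Q1} shows that the terms with $(a,a')\in{\cal F}_\ell$ contribute at most $\xi N$ to \eqref{all}.

Finally, we add $I-\sum_aP^v_a$ to $P^v_1$ at each vertex. This produces a strategy of dimension $n$ and does not decrease any term in \eqref{all}. Its value \eqref{val} is at least $\gamma/4-\xi$. We choose $\varepsilon$ so small that this is at least $\gamma/5=1/(10K)$. This choice depends only on $k$ and $K$, which proves Lemma \ref{Lkey}.

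\section{Proof of the uncomputability}\label{s7}
In this section, we prove Theorem \ref{Th2}. Given $K$, we take $k$ from Proposition \ref{Pgame} with $s=1/(11K)$. We take $h,b$ from \eqref{const} and $\varepsilon$ from Lemma \ref{Lkey}. These constants depend only on $K$.

Given a Turing machine ${\sf M}$, we compute its game and put $R:=h|{\cal E}|$. Then, we search for a positive integer $\lambda$ such that
\begin{align}
\frac{kb^2}2+|{\cal E}|\log\lambda+KR<\frac{\varepsilon\lambda^2}8,\qquad
2KR<\frac t2\log\Big(1+\frac{\lambda^2}t\Big).\label{lam}
\end{align}
We output the family \eqref{ch1}, \eqref{ch2}, the rate $R$, and $E_0:=(1-\varepsilon/2)\lambda^2/4$. We put $\delta:=\varepsilon/2$. Choosing $\Sigma=I/t$ in \eqref{cap} and using only the first group of receive antennas, we see that the second condition in \eqref{lam} implies $KR\le C/2$.

\subsection{Halting case}
In this case, $\omega=1$. Since $Kh\ge2$, we have $KR=Kh|{\cal E}|<|{\cal E}|\log(b/2)$. Lemma \ref{Ldir} and \eqref{lam} give $\uE(KR)\ge\lambda^2/4-KR\ge E_0$.

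\subsection{Non-halting case}
In this case, $\omega\le1/(11K)$. Since $(1-\varepsilon)\lambda^2/4\le(1-\delta)E_0$, it suffices to derive a contradiction from $\oE(R)>(1-\varepsilon)\lambda^2/4$. Under this assumption, for infinitely many $n$, there is a code of size $M=\lceil e^{hN}\rceil$ in which every message has error probability at most
\begin{align}
Me^{-n(1-\varepsilon)\lambda^2/4}\label{each}
\end{align}
on every channel. Let $\sqrt n\,x$ and $\sqrt n\,x'$ be the codewords of two different messages, so that $\|x\|,\|x'\|\le1$. Let ${\cal D}$ be the decoding region of the first message. We use Lemma \ref{Lpair} (iii) twice, with $\alpha=1+n^{-1/2}$.

First, we take $P_1=W^n_{*,\sqrt nx}$ and $P_2=W^n_{L,\sqrt nx'}$. Let $Q$ be the Gaussian distribution with the identity covariance whose mean in the three groups is
\begin{align}
\lambda\sqrt n\,\Big(\frac{U_*x+U_Lx'}2,\ bG_1x,\ bG_1x'\Big).
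\end{align}
For each $i$, the distributions $Q$ and $P_i$ agree on one of the last two groups. On the other one, $P_i$ has mean zero and variance $\lambda^2$. Hence, \eqref{ren} and $\|G_1\|_{\rm op}^2=k$ give
\begin{align}
D_\alpha(Q\|P_i)\le\alpha n\Big(\frac{\lambda^2}8\|U_*x-U_Lx'\|^2+\frac{kb^2}2\Big)+n|{\cal E}|\log\lambda.
\end{align}
Comparing Lemma \ref{Lpair} (iii) with \eqref{each}, we obtain
\begin{align}
\frac{\lambda^2}8\|U_*x-U_Lx'\|^2+\frac{kb^2}2+|{\cal E}|\log\lambda+R
\ge(1-\varepsilon)\frac{\lambda^2}4-O(n^{-1/2}),
\end{align}
uniformly in $x$, $x'$, and $L$. By \eqref{lam}, $\|U_*x-U_Lx'\|^2\ge2-4\varepsilon$ for large $n$. Since ${\cal L}=-{\cal L}$, \eqref{iso} yields
\begin{align}
|\langle x,Lx'\rangle|\le2\varepsilon\qquad(L\in{\cal L}).\label{c1}
\end{align}

Second, we take $P_1=W^n_{*,\sqrt nx}$, $P_2=W^n_{*,\sqrt nx'}$, and $Q=W^n_{*,\sqrt n(x+x')/2}$. Now, $D_\alpha(Q\|P_i)=\alpha n\lambda^2(\|x-x'\|^2+b^2\|G_1(x-x')\|^2)/8$. The same comparison gives, for large $n$,
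\begin{align}
\|x-x'\|^2+b^2\|G_1(x-x')\|^2\ge2-4\varepsilon\ge\frac32.\label{c2}
\end{align}
In particular, the $M$ codewords are distinct.

The unit ball of $\RR^{t\times n}$ has dimension $2kN$, and is covered by $5^{2kN}$ balls of radius $1/2$. One of them contains a set ${\cal C}$ of at least $e^{hN}5^{-2kN}$ normalized codewords. On this set, $\|x-x'\|\le1$. Hence, ${\cal C}$ is $\frac1{2b}$-separated by \eqref{c2}, and $2\varepsilon$-orthogonal by \eqref{c1}. Lemma \ref{Lkey} gives $\omega\ge1/(10K)$, which is a contradiction. This completes the proof of Theorem \ref{Th2}.

\section{Conclusion}\label{s8}
We have studied the optimal error exponent of universal coding for finite families of multi-antenna Gaussian channels. At rates up to half the capacity, the explicit formula \eqref{F} gives it within the factor $44$, and no algorithm gives it within a certain absolute factor $c_0>1$. The largest rate with a prescribed exponent cannot be approximated within any constant factor. The two results fit together as follows. A pilot separates the channels at the cost of a constant fraction of the power. To attain the exponent more precisely, a code of high rate for our family has to satisfy orthogonality relations among its antennas, and it is undecidable whether these can be met at some block length.

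We mention the limits of our results. The constant $c_0$ is not explicit, and our proof gives a value very close to $1$. The numbers of antennas and of channels in Theorem \ref{Th2} grow with the Turing machine. Also, our construction uses two different noise covariances. It says nothing about families with a known noise covariance, which include the single AWGN channel. The computability of the optimal exponent in that case, and for a fixed number of antennas, is left open here.

\appendices
\section{Proof of Lemma \ref{Lpair}}\label{A1}
For (i), the decoder maximizes $w^n_{\theta',x'}(y)$ jointly over the channel and the message. When $x$ is sent over $\theta$, an error requires $w^n_{\theta',x'}(y)\ge w^n_{\theta,x}(y)$ for some $\theta'$ and the codeword $x'$ of another message. Each such event has probability at most $e^{-d_{\theta\theta'}(x,x')}$, and the union bound applies.

For (ii), let $p,p'$ be the two densities. The left-hand side is at least $\int\min(p,p')$. The Cauchy--Schwarz inequality gives
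$(\int\sqrt{pp'})^2\le\int\min(p,p')\int\max(p,p')\le2\int\min(p,p')$.

For (iii), H\"older's inequality gives $Q({\cal A})\le(P({\cal A})e^{D_\alpha(Q\|P)})^{(\alpha-1)/\alpha}$ for every distribution $P$ and every measurable set ${\cal A}$. We apply it to $(P_1,{\cal D}^c)$ if $Q({\cal D}^c)\ge1/2$, and to $(P_2,{\cal D})$ otherwise.

\section{Proof of Lemma \ref{Lrc}}\label{A2}
Let $\Sigma$ attain \eqref{cap}. We draw the codewords with independent ${\cal N}(0,\Sigma)$ columns, conditioned on the power constraint. By the central limit theorem, this condition has probability at least $1/3$ for large $n$. We use the maximum likelihood decoder of the mixture $\bar w_x:=|\Theta|^{-1}\sum_\theta w^n_{\theta,x}$.

For $\rho\in[0,1]$, we have $\bar w_x^{1/(1+\rho)}\le\sum_\theta(w^n_{\theta,x})^{1/(1+\rho)}$, and nonnegative numbers satisfy $(\sum_\theta a_\theta)^{1+\rho}\le|\Theta|\sum_\theta a_\theta^{1+\rho}$. Hence, Gallager's bound \cite[Theorem 5.6.1]{Gal} and a Gaussian integral give a code with
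\begin{align}
\frac1{|\Theta|}\sum_\theta e_\theta(\Phi_n)
\le9|\Theta|e^{n\rho R}\sum_\theta
\det\Big(I+\frac{V_\theta^{-1}H_\theta\Sigma H_\theta^T}{1+\rho}\Big)^{-n\rho/2}.
\end{align}
By the concavity of the logarithm, each determinant is at least $e^{2C/(1+\rho)}$. Thus, $\uE(R)\ge\rho C/(1+\rho)-\rho R\ge\rho(1-\rho)C-\rho R$. We choose $\rho=(1-R/C)/2$.

\section{Proof of Lemma \ref{Lball}}\label{A3}
Let $\mu_i,\nu$ be as in \eqref{dr}, and write $\Delta=\Delta(R,\Lambda)$. The Chernoff bound with the parameter $e/(2\nu)$ shows that the probability is at most $e^{-mR''}$, where
\begin{align}
R'':=\sum_i\frac12\log\Big(1+\frac{e\mu_i}\nu\Big)-\frac{e\Delta}{6\nu}.
\end{align}
If $\mu_i>\nu$, the $i$-th term is at least $\frac12\log(\mu_i/\nu)+\frac12$. If $\mu_i\le\nu$, it is at least $\mu_i/(2\nu)$ by concavity. Therefore, $R''\ge R+(3-e)\Delta/(6\nu)>R$.

\section{Proof of Lemma \ref{Lround}}\label{A4}
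We put $P_1:=Q_1$. Given $P_1,\ldots,P_{a-1}$, let $P$ be their sum and $Y:=(I-P)Q_a(I-P)$. Let $P_a$ be the spectral projection of $Y$ for $[1/2,1]$. It is orthogonal to $P$. It is also a projection nearest to $Y$ in the norm $\|\cdot\|$, because $\|P'-Y\|^2=\tr P'(I-2Y)+\|Y\|^2$ for every projection $P'$. Hence,
\begin{align}
\|P_a-Q_a\|\le2\|Y-Q_a\|\le4\|PQ_a\|
\le4\sum_{a'<a}\big(\|Q_{a'}Q_a\|+\|P_{a'}-Q_{a'}\|\big).
\end{align}
The lemma follows by induction on $a$.

\end{document}
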